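\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumptions}{Assumptions}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Note}[Theorem]{Note}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\eps{\epsilon}

\begin{document}

\title[Exact growth rate for Navier-Stokes]{The exact growth rate in the integral formulation of 3-D Navier-Stokes and singularities in complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
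Costin, Luo and Tanveer wrote the solution of
$$
v_t-\nu\Delta v=-\mathcal P[v\cdot\nabla v]+f(x),\qquad v(x,0)=v_0(x),\qquad x\in\TT^3,
$$
with $\hat v_0,\hat f\in l^1$, in terms of the Laplace transform in $1/t^n$ of a function $U_n(q)$. If $U_n$ has exponential growth rate $\alpha_n$, the solution exists up to the time $T_n=\alpha_n^{-1/n}$.

We characterize $T_n$ exactly for $n\ge2$ and show that it increases to the maximal existence time, for every force. For bounded solutions $T_n\ge cn$. This is optimal: there is a bounded flow with steady forcing for which $T_n\le Cn$, so that no $U_n$ is subexponential.

For $f=0$, an order $n$ comparable to the square root of the Reynolds number is sufficient, and in general necessary, for $T_n$ to reach a fixed fraction of the turnover time. In particular, no fixed $n$ makes global existence equivalent to subexponential growth. The examples are real, globally smooth flows with complex-time singularities at arbitrarily small angles from the positive axis. We also find the optimal decay rate of $U_n$ for unforced global solutions.
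\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes (NS) problem
\begin{equation}\label{NS}
v_t-\nu\Delta v=-\mathcal P[v\cdot\nabla v]+f(x),\qquad v(x,0)=v_0(x),\qquad x\in\TT^3=(\RR/2\pi\ZZ)^3,
\end{equation}
where $\mathcal P$ is the Hodge projection and $\hat v_0,\hat f\in l^1(\ZZ^3)$. Let $T_*\in(0,\infty]$ be the maximal time for which the solution exists with $\hat v(\cdot,t)\in l^1$. The force is steady, so the recent blow-up constructions with time-dependent forces \cite{OAI}, \cite{LR} lie outside this setting.

Building on the Borel summability result \cite{CT}, Costin, Luo and Tanveer \cite[Theorem 2.1 (i), (ii)]{CLT} proved the following. For each integer $n\ge1$ and all large $\alpha$, an explicit Volterra-type integral equation has a unique solution $U_n$ with $\int_0^\infty e^{-\alpha q}\|\hat U_n(\cdot,q)\|_{l^1}dq<\infty$, and
\begin{equation}\label{Lap}
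v(x,t)=v_0(x)+\int_0^\infty U_n(x,q)e^{-q/t^n}dq,\qquad 0<t<\alpha^{-1/n}.
\end{equation}
We shall not need the form of the integral equation. Subexponential growth of $U_n$ implies $T_*=\infty$. Conversely, if $f=0$ and $T_*=\infty$, then $U_n=O(e^{-C_nq^{1/(n+1)}})$ with some $C_n>0$, once $n$ exceeds a threshold depending on the solution \cite[Theorem 2.2]{CLT}.

One would like the growth rate of $U_n$ to equal $T_*^{-n}$ for a fixed $n$, or at least for some $n$ depending on the solution, with or without forcing. We show that both statements are false, and that the identity becomes true in the limit $n\to\infty$. We also give sharp bounds on the order $n$ needed to reach a given time.

The obstruction consists of singularities of $v$ at real $x$ and complex $t$. Their role is pointed out in \cite[\S7]{CLT}, but no example is constructed there. Analyticity in time, and lower bounds for its radius, have been studied extensively; see for instance \cite{FT}, \cite{Kuk}, \cite{DZ}. Blow-up is known for NS with complex data \cite{LS}, and in complex time for real solutions of the quadratic heat equation \cite{FS}. We know of no earlier proof that a real, globally smooth solution of \eqref{NS} can be singular in the half-plane $\Re t>0$.

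\begin{Note}
Part (iii) of \cite[Theorem 2.1]{CLT} states that a classical solution on $(0,T_0)$ has a transform in $L_1(\RR^+,e^{-\alpha q}dq)$, $\alpha>T_0^{-n}$. This holds for large $\alpha$. By Theorems \ref{T2} and \ref{T3} it does not hold for every $\alpha>T_0^{-n}$, whatever $n$ is fixed. Theorem \ref{T1} gives the exact statement.
\end{Note}

\noindent{\bf Notation.} We write $\|g\|=\sum_k|\hat g(k)|$ and usually suppress $x$. We call $v$ \emph{analytic} in a domain of the $t$-plane if it extends there holomorphically in this norm. The letters $c,C$ denote positive constants which may change from line to line.

\section{Main results}

Let
$$
\alpha_n=\inf\Big\{\alpha>0:\int_0^\infty e^{-\alpha q}\|U_n(q)\|\,dq<\infty\Big\},\qquad T_n=\alpha_n^{-1/n}\in(0,\infty],
$$
and, for $0<T\le\infty$,
$$
D_n(T)=\Big\{re^{i\phi}:\ |\phi|<\frac{\pi}{2n},\ 0<r<T(\cos n\phi)^{1/n}\Big\}.
$$
This is the image of the half-plane $\Re\tau>T^{-n}$ under $t=\tau^{-1/n}$. In particular $D_1(T)$ is the disc with diameter $(0,T)$.

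\begin{Assumptions}
The fields $v_0$ and $f$ are real, divergence-free and of zero mean, $\|v_0\|$ and $\|f\|$ are finite, and $\nu>0$.
\end{Assumptions}

\begin{Theorem}\label{T1}
(i) The solution is analytic in $D_n(T_n)$. For $n\ge2$, $T_n$ is the largest $T$ such that $v$ is analytic in $D_n(T)$.

(ii) We have $T_1\le T_2\le\cdots\le T_*$ and $\lim_{n\to\infty}T_n=T_*$. More precisely, if $T<T_*$ and $\|v(t)\|+2\|f\|/\nu\le M$ on $[0,T]$, then
\begin{equation}\label{lin}
T_n\ge\min\Big\{T,\ \frac{n\nu}{80M^2}\Big\},\qquad n\ge2.
\end{equation}

(iii) For every fixed $n\ge1$ and every $t\in(0,T_*)$,
$$
v(t)=v_0+\lim_{\eps\to0^+}\int_0^\infty\frac{U_n(q)\,e^{-q/t^n}}{\Gamma(1+\eps q)}\,dq .
$$
\end{Theorem}

\noindent This is proved in \S\ref{S3}. The summation method in (iii) is that of Mittag-Leffler, as adapted to Dirichlet series by M. Riesz \cite{Riesz}.

For unforced flow with $v_0\ne0$, put $G=\sum_k|k||\hat v_0(k)|$. Then $1/G$ is the turnover time and $\cR=G/\nu$ is a Reynolds number.

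\begin{Theorem}\label{T2}
Let $f=0$.

(i) There are absolute constants $c,C$ such that, whenever $G<\infty$,
$$
T_n\ge c/G\qquad\text{for all } n\ge\max\{2,C\cR^{1/2}\}.
$$

(ii) The exponent $1/2$ is sharp. For every $\nu,\eta>0$ there are $c_\eta>0$ and a sequence of real-analytic data with $\cR\to\infty$ and $T_*=\infty$ such that
$$
T_n\le\eta/G\qquad\text{for all } n\le c_\eta\cR^{1/2}.
$$
One can take the planar fields with stream function
\begin{equation}\label{data}
\nu\Big[\frac{6\sin Lx_1\,\sin Lx_2}{\cosh1-\cos Lx_2}-\kappa L^2\sin x_1\Big],
\end{equation}
where $\kappa=\kappa(\eta)>0$ is small and $L$ is a large integer.
\end{Theorem}

\noindent Part (i) is proved in \S\ref{S4} and part (ii) in \S\ref{S5}. With a force, a single solution can defeat all orders $n$.

\begin{Theorem}\label{T3}
For every $\nu>0$ there are trigonometric polynomials $v_0$ and $f$ such that $T_*=\infty$, $\sup_{t>0}\|v(t)\|<\infty$, and
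$$
cn\le T_n\le Cn\qquad\text{for all } n\ge1.
$$
Thus $\alpha_n>0$ for every $n$, and the order of growth in \eqref{lin} is optimal.
\end{Theorem}

\noindent The proof occupies \S\ref{S6} and the Appendix.

\begin{Corollary}
For any force, $T_*=\infty$ if and only if $\alpha_n^{1/n}\to0$. This condition cannot be replaced by ``$\alpha_n=0$ for some $n$''. Even for $f=0$, it cannot be replaced by ``$\alpha_n=0$'' with $n$ independent of $v_0$.
\end{Corollary}

The last result is the optimal form of the decay estimate in \cite[Theorem 2.2]{CLT}.

\begin{Theorem}\label{T4}
Let $f=0$ and $T_*=\infty$. Then $K=\sup_{t>0}(t/\nu)^{1/2}\|v(t)\|$ is finite, and for $n\ge160(1+K^2)$ we have, as $q\to\infty$,
$$
\|U_n(q)\|=O\Big(q^{-1+\frac1{2(n+1)}}\exp\Big[-(n+1)\Big(\frac\nu n\Big)^{\frac n{n+1}}\cos\Big(\frac\pi{n+1}\Big)\,q^{\frac1{n+1}}\Big]\Big).
$$
In general $O$ cannot be replaced by $o$.
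\end{Theorem}

\noindent This is proved at the end of \S\ref{S3}.

\begin{Remark}
We do not know the best power of $K$ in the condition on $n$. Nor do we decide whether $T_n=T_*$ for some finite $n$ when $T_*<\infty$.
\end{Remark}

\section{The rate $\alpha_n$ and the domain of analyticity of $v$}\label{S3}

Since $\log\cos$ is concave and vanishes at $0$, we have $D_{n+1}(T)\subset D_n(T)$. Also
\begin{equation}\label{disc}
\Big\{t:|t-t_1|<\frac{t_1}{4n}\Big\}\subset D_n(2t_1)\qquad(t_1>0),
\end{equation}
because $|\arg t|\le\pi/(8n)$ and $|t|^n\le e^{1/4}t_1^n$ in this disc. The following version of the local theory is standard.

\begin{Lemma}\label{local}
If $\|v(s)\|+2\|f\|/\nu\le M$, then $v$ is analytic in the disc $s+D_1(\nu/(25M^2))$, and $\|v\|\le2M$ there.
\end{Lemma}

\begin{proof}
Take $s=0$ and write Duhamel's formula along the segment $[0,t]$, with $t=re^{i\phi}$. The terms containing $v_0$ and $f$ have total norm at most $M$. Since $|k|e^{-|k|^2\rho}\le\frac12\rho^{-1/2}$, the bilinear term has norm at most $(r/(\nu\cos\phi))^{1/2}\le1/(5M)$. The formula therefore defines a contraction on the analytic functions bounded by $2M$.
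\end{proof}

Two such discs which meet do so in a convex set containing a real interval, so these extensions agree.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
(i) Formula \eqref{Lap} extends $v$ to $D_n(T_n)$. Conversely, let $n\ge2$, let $v$ be analytic in $D_n(T)$, and let $\alpha>T^{-n}$. The function $w(\tau)=v(\tau^{-1/n})-v_0$ is analytic for $\Re\tau>T^{-n}$. By Lemma \ref{local} it is also analytic and bounded for $|\arg\tau|\le3\pi/4$, $|\tau|\ge R$, if $R$ is large, since $|\arg t|\le3\pi/8$ there.

Let $\mathcal C$ consist of the segment $[\alpha-iR,\alpha+iR]$ and of the rays leaving its ends $\alpha\pm iR$ in the directions $\pm3\pi/4$. Then $w$ is analytic and bounded on and to the right of $\mathcal C$. The second primitive of $U_n$ is the absolutely convergent Bromwich integral of $w/\tau^2$. Moving the contour to $\mathcal C$ and differentiating twice, we get
\begin{equation}\label{inv}
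U_n(q)=\frac1{2\pi i}\int_{\mathcal C}e^{q\tau}w(\tau)\,d\tau .
\end{equation}
Hence $\|U_n(q)\|\le Ce^{\alpha q}$ for $q\ge1$, and $T_n\ge T$.

(ii) Monotonicity follows from (i) and the nesting of the $D_n$. If $T_*<\infty$, Lemma \ref{local} forces $\|v(t)\|\to\infty$ as $t\to T_*$, so $T_n\le T_*$. Let $d=\nu/(25M^2)$. The discs $s+D_1(d)$, $0\le s\le T$, cover
$$
\{t:\ |\arg t|<\pi/4,\ 0<\Re t<T,\ |\Im t|<d/2\}.
$$
This set contains $D_n(\min\{T,nd/\pi\})$. Now (i) gives \eqref{lin}, and hence $T_n\to T_*$.

(iii) Let $\tau=t^{-n}$. The function $w$ is analytic near $[\tau,\infty)$ and bounded in a right half-plane. So for small $\eps$ it is analytic and bounded near $\{\tau':\Re\tau'\ge\tau,\ |\Im\tau'|\le\pi\eps\}$. Let $H_R$ be the Hankel contour formed by $|s|=R$ and the two sides of $(-\infty,-R]$. For large $R$, Hankel's formula for $1/\Gamma$ and Fubini's theorem give
$$
\int_0^\infty\frac{U_n(q)e^{-q\tau}}{\Gamma(1+\eps q)}\,dq=\frac1{2\pi i}\int_{H_R}e^s\,w(\tau+\eps\log s)\frac{ds}s .
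$$
By Cauchy's theorem we may take $R=1$ on the right. Dominated convergence gives the limit $w(\tau)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.}
An unforced global solution satisfies $\|v(t)\|=O(e^{-3\nu t/4})$ \cite[Appendix]{CLT}. Inserting this in Duhamel's formula gives $\|v(t)\|=O(e^{-\nu t})$. In particular $K<\infty$.

Apply Lemma \ref{local} at each $s>0$ with $M^2=\nu(1+K^2)/s$. The resulting discs fill the sector $|\arg t|<\theta$, where $\sin\theta=1/(51+50K^2)$, and our condition on $n$ gives $\pi/(n+1)<\theta$. Applying the lemma at $s=0$ for small $t$, and at $s=\Re t-1$ for large $t$, we obtain $\|v(t)\|\le Ce^{-\nu\Re t}$ for $|\arg t|\le\pi/(n+1)$.

The constant $v_0$ contributes nothing to \eqref{inv}. Moving the contour to the rays $\arg\tau=\pm n\pi/(n+1)$, we find
$$
\|U_n(q)\|\le C\int_0^\infty\exp\Big[-\cos\Big(\frac\pi{n+1}\Big)\big(qr+\nu r^{-1/n}\big)\Big]dr .
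$$
Laplace's method at $r=(\nu/(nq))^{n/(n+1)}$ gives the estimate.

For $v=e^{-\nu t}(\sin x_2,0,0)$, the integral \eqref{inv} has two conjugate saddle points on these rays, at this value of $r$. It is evaluated in \cite[Lemma 4.1]{CLT}. Its leading term is a nonzero multiple of the stated bound times $\sin(c\,q^{1/(n+1)}+c')$, with $c\neq0$. \qed

\section{Analyticity up to the turnover time}\label{S4}

If $v$ solves \eqref{NS} with viscosity $1$ and force $f$, then $\nu v(x,\nu t)$ solves it with viscosity $\nu$ and force $\nu^2f$. So \emph{from now on $\nu=1$}. We write
$$
S_T=\{t:0<|t|<T,\ |\arg t|<\pi/4\},\qquad \cD g(t)=\int_0^te^{(t-s)\Delta}g(s)\,ds,
$$
the integral being taken along the segment.

We remove the transport term by following a smoothed flow map. For the gain in analyticity in Lagrangian variables see \cite{CKV}; diffusing labels appear in \cite{Con}. Using a Gevrey weight in the spirit of \cite{FT}, let $\cA$ be the Banach algebra of functions $g(a,t)$, periodic in $a$ and with Fourier coefficients analytic in $S_T$, such that
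$$
|g|_{\cA}=\sum_k\sup_{t\in S_T}e^{|t|^{1/2}|k|}|\hat g(k,t)|<\infty .
$$
From $r^{1/2}-r'^{1/2}\le(r-r')^{1/2}$ and $e^{z-z^2/\sqrt2}\le Ce^{-z^2/2}$ we obtain
\begin{equation}\label{duh}
|e^{t\Delta}g_0|_{\cA}\le C\|g_0\|,\qquad|\nabla^j\cD g|_{\cA}\le CT^{1-j/2}|g|_{\cA},\quad j=0,1,2.
\end{equation}

\begin{Lemma}\label{lagr}
Let $f=0$, $G\ge1$ and $T=c/G$, with $c$ a small absolute constant. Then $T\le T_*$, and there are $u$ and $\Phi$, real for real $(a,t)$, such that $u,\Phi-a\in\cA$ and
$$
|\nabla\Phi-I|_{\cA}\le\tfrac14,\qquad|\Phi_t|_{\cA}\le CG,\qquad v(\Phi(a,t),t)=u(a,t)\quad(0<t<T).
$$
\end{Lemma}

\begin{proof}
Put $|u|_1=|u|_{\cA}+|\nabla u|_{\cA}$, so that $|e^{t\Delta}v_0|_1\le C_0G$. For $|u|_1<3C_0G$ define $\Phi=a+\cD u$. Then $\Phi_t=u+\Delta\Phi$, and \eqref{duh} gives
$$
|\nabla\Phi-I|_{\cA}\le CTG,\qquad|\nabla^2\Phi|_{\cA}\le CT^{1/2}G,\qquad|\Phi_t|_{\cA}\le CG.
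$$
Let $M=(\nabla\Phi)^{-1}$, $J=\det\nabla\Phi$, $(\nabla_\Phi)_i=M_{ji}\partial_j$, $\Delta_\Phi=\nabla_\Phi\cdot\nabla_\Phi$ and $g=\tr(\nabla_\Phi u)^2$. Define the vector field $P$ by
\begin{equation}\label{press}
\partial_j(JM_{ji}M_{li}\partial_lP_m)=\partial_j(JM_{jm}g),\qquad\int JP\,da=0.
\end{equation}
The matrix $JMM^T-I$ is small in $\cA$, and $\nabla\Delta^{-1}\dv$ is bounded on $\cA$. A Neumann series thus determines $P$, with $|P|_1\le CG^2$. We solve
\begin{equation}\label{ueq}
u_t=\Delta_\Phi u+(\Delta\Phi\cdot\nabla_\Phi)u+P,\qquad u(0)=v_0.
\end{equation}
The right side equals $\Delta u+\dv E_1+E_2+P$, where $E_1=(MM^T-I)\nabla u$ and
$$
|E_1|_{\cA}\le CTG^2,\qquad|E_2|_{\cA}\le C|\nabla^2\Phi|_{\cA}|\nabla u|_{\cA}\le CT^{1/2}G^2.
$$
Since $T\le1$, \eqref{duh} gives $|\cD(\dv E_1+E_2+P)|_1\le CTG^2$. This term is holomorphic in $u$, so by Cauchy's estimate its Lipschitz constant on $|u|_1\le2C_0G$ is at most $CTG$. For small $c$ the contraction principle solves \eqref{ueq}.

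For real $t$ the map $\Phi$ is a diffeomorphism of $\TT^3$. By \eqref{press}, \eqref{ueq} and Piola's identity $\partial_j(JM_{ji})=0$, the field $\tilde v=u\circ\Phi^{-1}$ satisfies
$$
\tilde v_t+\tilde v\cdot\nabla\tilde v=\Delta\tilde v+\nabla\Delta^{-1}\tr(\nabla\tilde v)^2,
$$
where $\Delta^{-1}$ annihilates constants. It is real-analytic for $t>0$ and tends to $v_0$ in $C^1$ as $t\to0$. Taking the divergence shows that $(\partial_t+\tilde v\cdot\nabla-\Delta)\dv\tilde v$ depends on $t$ only. By the maximum principle so does $\dv\tilde v$, which has zero mean and hence vanishes. So $\tilde v$ solves \eqref{NS}, and uniqueness gives $\tilde v=v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2} (i).}
If $G\le1$, use Lemma \ref{local} with $M=G$, and Theorem \ref{T1} (i). Otherwise use Lemma \ref{lagr}. For real $a$ and $t\in S_T$ we have $|\Im\Phi(a,t)|\le CG|\Im t|$. Suppose that
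\begin{equation}\label{cond}
|\Im x|+CG|\Im t|<\tfrac12|t|^{1/2}.
\end{equation}
Then $a\mapsto x+a-\Phi(a,t)$ is a contraction of the tube $|\Im a|\le|t|^{1/2}$ into its interior. Its fixed point is analytic in $(x,t)$, and so $v=u\circ\Phi^{-1}$ is analytic where \eqref{cond} holds.

In $D_n(T)$ we have $G|\Im t|\,|t|^{-1/2}\le\pi GT^{1/2}/(2n)\le CG^{1/2}/n$. If $n$ exceeds a large multiple of $G^{1/2}$, then \eqref{cond} holds on a complex neighborhood of $\TT^3\times D_n(T)$. Theorem \ref{T1} (i) gives $T_n\ge T$. \qed

\section{Unforced flows with singularities near the positive time axis}\label{S5}

A planar field $v=(\nabla^\perp\psi,0)$, where $\nabla^\perp\psi=(\psi_y,-\psi_x)$, solves the unforced equation when
\begin{equation}\label{vort}
\omega_t+\psi_y\omega_x-\psi_x\omega_y=\Delta\omega,\qquad\omega=\Delta\psi .
\end{equation}
Smooth periodic planar data give global smooth solutions \cite{Temam}. Equation \eqref{vort} has the classical steady solution $\Psi_*=6x/y$.

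We place a pole of this form at a complex point $y$, and show that analytic continuation around it is stable under perturbation. A fast large-scale current then carries the singularity to a real point in a short imaginary time. This last step is a complex version of the sweeping effect described by Tennekes \cite{Ten}.

\subsection{Persistence of a pole}
Let $\psi$ be the $2\pi$-periodic, zero-mean solution of \eqref{vort} with datum
$$
\psi_0=\frac{6\sin x\sin y}{\cosh1-\cos y}=12\sin x\sum_{m\ge1}e^{-m}\sin my .
$$
It is odd in $x$, and $\psi_0$ has residue $6\sin x$ at $y=-i$.

\begin{Lemma}\label{strip}
There are $\delta\in(0,1)$ and $C$ such that, for $0<\eps\le1/4$ and $T=\delta\eps^2$, the function $\psi$ is analytic in $S_T$ and
$$
\sum_ke^{|k_1|+(1-2\eps)|k_2|}\sup_{t\in S_T}|\hat\psi(k,t)|\le C/\eps .
$$
\end{Lemma}

\begin{proof}
For $k\ne0$, equation \eqref{vort} reads
$$
(\partial_t+|k|^2)\hat\psi(k)=\sum_{p+p'=k}m(p,p')\hat\psi(p)\hat\psi(p'),\qquad|m(p,p')|=|p_1p_2'-p_2p_1'|\frac{|p'|^2}{|k|^2}.
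$$
Let $\langle k\rangle=1+|k_1|+\eps|k_2|$. We use the norm $\sum_k\sup_{S_T}w_k(|t|)|\hat\psi(k,t)|$, where
$$
w_k(r)=\langle k\rangle\exp\{3|k_1|+|k_2|-(1+r/T)\langle k\rangle\}.
$$
The norm of $e^{t\Delta}\psi_0$ is at most $C\sum_m(2+\eps m)e^{-\eps m}\le C/\eps$.

In the exponent, $|k_1|$ and $|k_2|$ have coefficients at least $1/2$. Comparing the exponential factor at $k$ with those at $p$ and $p'$ therefore gains $Ce^{-d/2}$, where $d=\sum_j(|p_j|+|p_j'|-|k_j|)$. This absorbs $|p'|^2/|k|^2\le2(1+d)^2$. Moreover $\eps|p_1p_2'-p_2p_1'|\le\langle p\rangle\langle p'\rangle$. Thus
$$
w_k(r)|m(p,p')|\le C\eps^{-1}\langle k\rangle\, w_p(r)w_{p'}(r).
$$
Since $w_k(r)=e^{-(r-r')\langle k\rangle/T}w_k(r')$, integration in time gains a factor $T/\langle k\rangle$. The bilinear term in Duhamel's formula thus has norm at most $CT/\eps$. The contraction principle applies when $T/\eps^2$ is small.
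\end{proof}

\begin{Lemma}\label{zoom}
As $\eps\to0$, the functions $\Psi^\eps(X,Y,\tau)=\psi(\eps X,-i+\eps Y,\eps^2\tau)$ tend to $\Psi_*=6X/Y$, locally uniformly on $\CC\times\{\Im Y>2\}\times S_\delta$.
\end{Lemma}

\begin{proof}
Each $\Psi^\eps$ solves \eqref{vort}. Let $(X,Y)$ range over a compact set and let $\eps$ be small. Lemma \ref{strip}, with $\eps\Im Y/2$ in place of $\eps$, bounds $\psi(x,-i+\eps Y,\eps^2\tau)$ by $C/(\eps\Im Y)$ for $|x|\le1$. As $\psi$ is odd in $x$,
$$
\Psi^\eps=XF^\eps(Y,\tau)+O(\eps^2),\qquad|F^\eps|\le C/\Im Y,
$$
uniformly for $\tau\in S_\delta$, with $C$ absolute. By Montel's theorem it suffices to identify the subsequential limits $XF(Y,\tau)$. They satisfy $|F|\le C/\Im Y$ and
\begin{equation}\label{PJ}
(\partial_\tau-\partial_Y^2)F_{YY}=\partial_Y(FF_{YY}-F_Y^2).
\end{equation}
By \eqref{vort} and Cauchy's estimates, $\partial_\tau\Delta\Psi^\eps$ is bounded locally in $(X,Y)$, uniformly in $\eps$ and in $\tau\in(0,\delta)$. Since $\Psi^\eps(\cdot,0)\to6X/Y$, it follows that $F_{YY}\to12/Y^3$ as $\tau\to0^+$.

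Put $H=F-6/Y$ and $\mu(\tau)=\sup_{\Im Y\ge4}(\Im Y)^3|H_{YY}|$. The function $\mu$ is bounded, by Cauchy's estimates. Integration from $i\infty$ gives $|H_Y|\le\mu/(\Im Y)^2$ and $|H|\le\mu/\Im Y$. Subtracting from \eqref{PJ} the same equation for $6/Y$, we get $(\partial_\tau-\partial_Y^2)H_{YY}=\partial_YE$ with $|E|\le C\mu/(\Im Y)^4$. Duhamel's formula on each horizontal line now yields
$$
\mu(\tau)\le C\int_0^\tau(\tau-s)^{-1/2}\mu(s)\,ds,\qquad 0<\tau<\delta.
$$
Hence $\mu=0$, and $F=6/Y$ by analyticity.
\end{proof}

\subsection{Continuation around the pole}
Let $\tau_0=\delta/2$.

\begin{Lemma}\label{loop}
There are a compact set $\cK\subset\CC\times\{\Im Y>5/2\}\times S_\delta$ and numbers $\eta_0,\rho>0$ with the following property. Let $\Psi$ be an analytic solution of \eqref{vort} near $\cK$, with $|\nabla\Psi-\nabla\Psi_*|\le\eta_0$ on $\cK$, and put $Y=3ie^s$. Then $\Psi_X(0,Y,\tau)$ continues analytically from $s=0$ to $|s|<7$, $|\tau-\tau_0|<\rho$, and $|\Psi_X(0,Y,\tau)-6/Y|\le1$ there.
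\end{Lemma}

\begin{proof}
We treat \eqref{vort} as a Cauchy-Kovalevskaya problem in $Y$. For a parameter $\lambda>0$, the vector $Z=(\Psi_X,\Psi_Y,\omega/\lambda,\omega_X,\omega_Y)$ satisfies
$$
\partial_YZ=\big(\partial_XZ_2,\ \lambda Z_3-\partial_XZ_1,\ Z_5/\lambda,\ \partial_XZ_5,\ \lambda\partial_\tau Z_3-\partial_XZ_4+Z_2Z_4-Z_1Z_5\big).
$$
Let $Z_*$ correspond to $\Psi_*$. It is affine in $X$ and entire in $s$. Write the equation for $W=Z-Z_*$ using $\partial_s=Y\partial_Y$, and integrate it radially from $s=0$. For $W=\sum W_{ab}(s)X^a(\tau-\tau_0)^b$ use the norm
$$
\sum_{a,b\ge0}R_0^a\rho_0^b\sup_{|s|<7}e^{-(a+b+N)|s|}|W_{ab}(s)|,\qquad\rho_0=\delta/4.
$$
Integration gains a factor $1/(a+b+N)$. Hence the terms containing $\partial_X$ have operator norm at most $C/R_0$, and the term containing $\partial_\tau$ has norm at most $C\lambda/\rho_0$, with $C$ absolute. The other linear terms have norm at most $C(R_0,\lambda)/N$. Choose $R_0$ large, $\lambda$ small, and then $N$ large, so that the linear part has norm at most $1/2$. The quadratic part is a bounded bilinear map.

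Let $\cK$ be a small compact neighborhood of $\{|X|\le R_0,\ Y=3i,\ |\tau-\tau_0|\le\rho_0\}$. By Cauchy's estimates the datum $W|_{s=0}$ has norm $O(\eta_0)$. For small $\eta_0$ the contraction principle gives a solution of norm $O(\eta_0)$. Its series converges, and is $O(\eta_0)$, for $|s|<7$, $|X|<e^{-7}R_0$ and $|\tau-\tau_0|<\rho:=e^{-7}\rho_0$. Near $s=0$ it equals $Z-Z_*$, since the equation determines the Taylor series in $s$.
\end{proof}

\subsection{Sweeping}
Fix $\eps$ so small that $|\nabla\Psi^\eps-\nabla\Psi_*|\le\eta_0/2$ on $\cK$, and that the image of $\cK$ under $(x,y,t)=(\eps X,-i+\eps Y,\eps^2\tau)$ lies in
$$
\Omega=\{|\Im x|<\tfrac12,\ |\Im y|<1-\tfrac52\eps,\ t\in S_T\},\qquad T=\delta\eps^2.
$$
Put $t_0=\eps^2\tau_0$. Let $\mathcal O$ be a convex open set, with compact closure in $\Omega$, which contains this image and the segment $\{0\}\times[0,-i+3i\eps]\times\{t_0\}$.

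For $0<\kappa\le1$ and an integer $L\ge1$, let $\psi^L$ solve \eqref{vort}, with periods $2\pi L$ in $x$ and $2\pi$ in $y$, from the datum $\psi_0-\kappa L^2\sin(x/L)$. Near $x=0$ the added current has speed $b=\kappa L$. By Galilean invariance,
$$
\tilde\psi(x,y,t)=\psi^L(x,y+bt,t)+bx
$$
also solves \eqref{vort}.

\begin{Lemma}\label{sweep}
For small $\kappa$, the function $\tilde\psi$ is analytic in $\mathcal O$, and $\nabla\tilde\psi=\nabla\psi+O(\kappa)$ there, uniformly in $L$.
\end{Lemma}

\begin{proof}
Let $V=be^{-t/L^2}\cos(x/L)$ and $\Sigma=\int_0^tV\,ds$. Write
$$
\psi^L=-bLe^{-t/L^2}\sin(x/L)+\chi(x,y-\Sigma(x,t),t).
$$
With $\Delta_\kappa=(\partial_x-\Sigma_x\partial_y)^2+\partial_y^2$ and $\zeta=\Delta_\kappa\chi$, equation \eqref{vort} becomes
\begin{equation}\label{zeta}
\zeta_t-\Delta\zeta=-\dv(\zeta\nabla^\perp\chi)+(\Delta_\kappa-\Delta)\zeta+V_{xx}\chi_y,\qquad\zeta(0)=\Delta\psi_0.
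\end{equation}
The large number $b$ has disappeared: $\Sigma_x$, $\Sigma_{xx}$ and $V_{xx}$ are $O(\kappa)$ multiples of $\sin(x/L)$ or $\cos(x/L)$. On zero-mean functions, with $k\in(\ZZ/L)\times\ZZ$, use the norms
$$
[\zeta]_N=\sum_{k\ne0}(1+|k|^{-1})\,e^{|k_1|/2+(1-5\eps/2)|k_2|}\sup_{t\in S_T}e^{-N|t|}|\hat\zeta(k,t)|.
$$
All constants below are independent of $L$. For $\omega=\Delta\psi$, Lemma \ref{strip} gives $[\omega]_0<\infty$.

The operator $\Delta_\kappa-\Delta$ annihilates the modes with $k_2=0$, preserves $k_2$, and shifts $k_1$ by at most $2$. On the remaining modes $|k|\ge1$. It follows that $\cD(\Delta_\kappa-\Delta)$, $(\Delta_\kappa-\Delta)\Delta^{-1}$ and $V_{xx}\partial_y\Delta^{-1}$ have norm $O(\kappa)$. In particular $\Delta_\kappa^{-1}=\Delta^{-1}(I+O(\kappa))$.

Let $B(\zeta,\zeta')=-\cD\dv(\zeta\nabla^\perp\Delta^{-1}\zeta')$. Since $(1+|k|)/(N+|k|^2)\le CN^{-1/2}$ for $N\ge1$,
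$$
[B(\zeta,\zeta')]_N+[B(\zeta',\zeta)]_N\le CN^{-1/2}[\zeta]_0[\zeta']_N .
$$
For $z=\zeta-\omega$, equation \eqref{zeta} takes the form
$$
z=B(\omega,z)+B(z,\omega)+B(z,z)+E(z).
$$
Fix $N$ so that the first two terms together have operator norm at most $1/2$. On the unit ball, $E$ has size and Lipschitz constant $O(\kappa)$. For small $\kappa$ the contraction principle gives a solution with $[z]_N=O(\kappa)$; by uniqueness it represents $\psi^L$ for real $t$. Thus $\nabla\chi=\nabla\psi+O(\kappa)$ on $\Omega$. Finally,
$$
\tilde\psi=b\big(x-Le^{-t/L^2}\sin(x/L)\big)+\chi(x,y+bt-\Sigma,t).
$$
On bounded sets, the first term and $bt-\Sigma$ are $O(b/L^2)=O(\kappa)$, and so are their derivatives.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2} (ii).}
Fix $\kappa$ so small that Lemma \ref{loop} applies, for every $L$, to $\Psi(X,Y,\tau)=\tilde\psi(\eps X,-i+\eps Y,\eps^2\tau)$. We claim that for large $L$ the function
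$$
h(t)=\psi^L_x(0,bt_0,t)+b,
$$
which is evaluated at a fixed real point, is not analytic in $|t-t_0|<2/b$.

Suppose that it is, and put $t(Y)=t_0+(i-\eps Y)/b$. Near $Y=i/\eps$, where $t(Y)$ is near $t_0$, the definitions give
$$
\eps\, h(t(Y))=\Psi_X\big(0,Y,t(Y)/\eps^2\big).
$$
For large $b$ this identity continues along the imaginary axis to $Y=3i$, by Lemma \ref{sweep}. If $2/(b\eps^2)<\rho$, it then continues once around the circle $|Y|=3$, by Lemma \ref{loop}. The left side is analytic for $|Y|\le3$, so its integral over this circle vanishes. The integral of the right side is within $6\pi$ of $12\pi i$. This contradiction proves the claim.

The stream function $\psi^L(Lx_1,Lx_2,L^2t)$ defines a global smooth solution on $\TT^3$ with datum \eqref{data}. Here $G=(G_0+\kappa)L^2$, where $G_0=\sum|k|^2|\hat\psi_0(k)|$. With $t_1=t_0/L^2$, this solution is not analytic in the disc $|t-t_1|<2t_1/(\kappa t_0L)$. By \eqref{disc} and Theorem \ref{T1} (i),
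$$
T_n\le2t_1\le\frac{(G_0+1)\,\delta\eps^2}{G}\qquad\text{for } n\le\frac{\kappa t_0L}8.
$$
Since $\eps$ could be fixed as small as we wish, the theorem follows. \qed

\section{A forced flow with exponential growth for every $n$}\label{S6}

We construct a flow which shadows a limit cycle having branch points in complex time. The branching is detected by integrating along two complex paths with the same ends, a device which goes back to Masuda \cite{Mas}.

We work with planar, divergence-free, zero-mean fields of periods $2\pi N$ in $x$ and $2\pi$ in $y$, where $N$ is a large integer. Let $Q$ be the symmetric bilinear form with $Q(u,u)=-\mathcal P[u\cdot\nabla u]$. Let $\cL=\Delta+2Q(V,\cdot)$ be the linearization at the Kolmogorov flow $V=(R\cos y,0)$.

\begin{Lemma}\label{kolm}
For large $N$ there is an $R$ with the following properties.

(i) Zero is a semisimple eigenvalue of $\cL$. Its eigenspace $E$ is two-dimensional and lies in the harmonics $e^{\pm ix/N}$. The rest of the spectrum has negative real part.

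(ii) Let $\Pi$ be the spectral projection on $E$. For $z\in E$ we have $\Pi Q(z,z)=0$, so that $h(z)=-\cL^{-1}Q(z,z)\in\ker\Pi$ is defined. There are a real trigonometric polynomial field $W$ and real linear coordinates on $E$ in which
$$
2\Pi Q(W+h(z),z)=Az-(z_1^2+z_2^2)z,\qquad A=\begin{pmatrix}1&-1/2\\2&1\end{pmatrix}.
$$
\end{Lemma}

\noindent This is proved in the Appendix. Fix such $N$, $R$ and $W$.

Let $f$ be the trigonometric polynomial force for which $V+\eps^2W$ is steady. Write $v=V+\eps^2W+\eps z+\eps^2w$, with $z\in E$ and $\Pi w=0$. In the time $\tau=\eps^2t$, NS becomes
\begin{equation}\label{slow}
\begin{aligned}
z'&=2\Pi Q(W+w,z)+\eps\Pi Q(2W+w,w),\\
\eps^2w'&=\cL w+Q(z,z)+(I-\Pi)\big[2\eps Q(W+w,z)+\eps^2Q(2W+w,w)\big].
\end{aligned}
\end{equation}
Its formal limit is
\begin{equation}\label{ode}
z'=Az-(z_1^2+z_2^2)z.
\end{equation}
The operator $\cL$ is a first-order perturbation of $\Delta$, so it is sectorial with compact resolvent, and it has the smoothing property of the heat equation. By Lemma \ref{kolm} (i) and standard semigroup theory \cite[Ch.~1]{Henry}, there are $\theta_0\in(0,\pi/4)$ and $c>0$ such that, for $|\arg t|\le\theta_0$,
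\begin{equation}\label{semi}
\|e^{t\cL}(I-\Pi)\|\le Ce^{-c|t|},\qquad\|e^{t\cL}(I-\Pi)Q(u,u')\|\le C|t|^{-1/2}e^{-c|t|}\|u\|\|u'\|.
\end{equation}

\begin{Lemma}\label{aver}
Let $\gamma$ be a finite polygonal path from $0$ whose directions have argument in $[-\theta_0,\theta_0]$, and let $z^0$ solve \eqref{ode} along $\gamma$. Suppose that $\eps\to0$, $z(0)\to z^0(0)$, and $w(0)$ stays bounded. Then eventually the solution of \eqref{slow} exists along $\gamma$ and is uniformly bounded. Moreover $z\to z^0$ uniformly, and $w-h(z)\to0$ at the end of $\gamma$.
\end{Lemma}

\begin{proof}
Let $M_1=1+\sup|z^0|$. Consider the initial arc on which $|z|\le M_1$ and $\|w\|\le M_2$. There, Duhamel's formula and \eqref{semi} give $\|w\|\le C\|w(0)\|+CM_1^2+O(\eps)$. This is less than $M_2$ if $M_2$ is large and then $\eps$ is small.

The first equation in \eqref{slow} bounds $z'$. Freezing $z$ at its final value in the Duhamel integral of $Q(z,z)$ therefore produces an error $O(\eps^2)$, and so
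$$
w(\tau)=h(z(\tau))+O\big(e^{-c|\tau|/\eps^2}+\eps\big).
$$
Hence $z$ solves \eqref{ode} up to an error which is $O(\eps)$ in $L^1$. By Gronwall's inequality $z-z^0\to0$ uniformly on the arc. So neither bound is attained, and the arc is all of $\gamma$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
Put
$$
p(\tau)=(\cos\tau,\,2\sin\tau),\qquad g(\tau)=\tfrac52-\tfrac34(\cos2\tau+\sin2\tau).
$$
Then $p'=(A-I)p$ and $g'=2(p_1^2+p_2^2)-2g$. It follows that the nonzero real solutions of \eqref{ode} are the time shifts of $p(\tau)(g(\tau)+ae^{-2\tau})^{-1/2}$, $a\in\RR$. The orbit $\Lambda$ of $z_*=pg^{-1/2}$ is thus an attracting cycle. The zeros of $g$ are simple and lie at $\pi/8+\pi\ZZ\pm i\beta_0$, where $\cosh2\beta_0=5\sqrt2/3$. Since $p$ never vanishes, they are square-root branch points of $z_*$.

There is a $\rho$ such that every solution starting on $\Lambda$ has a branch point $\tau_b$ with $0<\arg\tau_b<\theta_0/2$ and $|\tau_b|<\rho/2$. The segment $[0,2\tau_b]$ contains no other branch point. For small $d>0$, the two paths $0\to\tau_b\pm id\to2\tau_b$ are allowed in Lemma \ref{aver}. They lead to opposite nonzero values of the solution at $2\tau_b$.

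Let $\cK_\delta$ be the set of real $(z,w)$ with $\operatorname{dist}(z,\Lambda)\le\delta$ and $\|w-h(z)\|\le1$. For all sufficiently small $\delta$ and $\eps$, no solution of \eqref{slow} starting in $\cK_\delta$ is analytic in $|\tau|<\rho$. Otherwise we could let $\delta,\eps\to0$ with $z(0)$ converging to a point of $\Lambda$. These analytic solutions take the same value at the ends of the two paths, contrary to Lemma \ref{aver}.

Fix such a $\delta$. Choose $\tau_1>0$ so that the time-$\tau_1$ map of \eqref{ode} sends the closed $\delta$-neighborhood of $\Lambda$ into its $\delta/2$-neighborhood. By Lemma \ref{aver} and compactness in $z(0)$, for small $\eps$ the time-$\tau_1$ map of \eqref{slow} sends $\cK_\delta$ into itself, with uniform bounds at intermediate times. Fix such an $\eps$. As $\cK_\delta$ has interior points, it contains a point for which $v_0$ is a trigonometric polynomial.

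Rescale the corresponding solution to $\TT^3$ by $v\mapsto Nv(Nx,N^2t)$. It is global and bounded. There are $t_1,r>0$ such that it is analytic in none of the discs $|t-jt_1|<r$ with $j\in\ZZ$ and $jt_1>r$. Take the first $j$ with $jt_1\ge4nr$. Then \eqref{disc} and Theorem \ref{T1} (i) give $T_n\le2jt_1\le8nr+2t_1$. The lower bound follows from \eqref{lin} and $T_1>0$. \qed

\section{Appendix}

We prove Lemma \ref{kolm}. The recurrence below is that of Meshalkin and Sinai \cite{MS}. The long-wave expansions are of a classical type: see \cite{CDMV} for the linear problem, which goes back to Yudovich, and \cite{Siv} for the nonlinear one. We put $\sigma=1/N$ and $\xi=\sigma x$, keep $R\in[1,2]$, and write $\langle\cdot\rangle$ for the average in $y$.

\subsection{The critical eigenvalue}
Consider the shear flow $(S(y),0)$, with $S=R\cos y+\gamma\cos2y$. An eigenfunction with stream function $e^{i\xi}\phi(y)$ satisfies
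$$
\lambda\Delta\phi=\Delta^2\phi-i\sigma(S\Delta\phi-S''\phi),\qquad\Delta=\partial_y^2-\sigma^2 .
$$
For small $(\lambda,\sigma)$, the zero-average part of this equation determines $\phi-\langle\phi\rangle$ linearly from $\langle\phi\rangle$, and analytically in all parameters. So we may write $\phi=1+\theta$, with $\langle\theta\rangle=0$ and $\theta=O(\sigma)$. The average of the equation is then
$$
d(\lambda):=\lambda+\sigma^2+i\sigma\langle S\theta\rangle=0,\qquad\text{and}\qquad d'(\lambda)=1+O(\sigma^2).
$$
Thus there is exactly one eigenvalue near $0$; it is algebraically simple and is $O(\sigma^2)$. At this eigenvalue $\theta=i\sigma\theta_1-\sigma^2\theta_2+O(\sigma^3)$, where
$$
\theta_1=R\cos y+\tfrac\gamma4\cos2y,\qquad\theta_2''''=S\theta_1''-S''\theta_1=\tfrac98R\gamma(\cos y+\cos3y).
$$
Therefore
\begin{equation}\label{eig}
\lambda=\sigma^2\Big(\frac{R^2}2+\frac{\gamma^2}8-1\Big)+\frac{9i}{16}R^2\gamma\,\sigma^3+O(\sigma^4).
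\end{equation}

\subsection{Proof of Lemma \ref{kolm} (i)}
Let $\gamma=0$. Consider an eigenfunction $e^{i\beta x}\sum\phi_me^{imy}$, where by conjugation we may take $\beta\ge0$, and put $K_m=\beta^2+m^2$. Its equation is
$$
\lambda\Delta\phi=\Delta^2\phi-i\beta R\cos y\,(\Delta+1)\phi.
$$
For $\beta=0$ this is the heat equation, and $\lambda\le-1$. Pairing with $(\Delta+1)\phi$ gives $\sum K_m(K_m-1)(\Re\lambda+K_m)|\phi_m|^2=0$. This excludes $\Re\lambda\ge0$ for $\beta>1$. For $\beta=1$ it leaves only the mode $m=0$, for which $\lambda=-1$.

For $0<\beta<1$, the numbers $e_m=i^m(K_m-1)\phi_m$ satisfy
$$
a_me_m=e_{m-1}-e_{m+1},\qquad a_m=\frac{2K_m(\lambda+K_m)}{\beta R(K_m-1)}.
$$
By conjugating this recurrence we see that the eigenvalue \eqref{eig} is real when $\gamma=0$. We choose $R=\sqrt2+O(\sigma^2)$ so that it vanishes.

Suppose that $\Re\lambda\ge0$. Then $\Re a_m>0$ for $m\ne0$, and for $l\geq1$ we have $\sum_{m\ge l}\Re a_m|e_m|^2=\Re(e_{l-1}\bar e_l)$. This and its mirror image give
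$$
|e_{\pm l}|\le|e_{\pm(l-1)}|/\Re a_l .
$$
So $e_0\ne0$, and the equation for $m=0$ gives $|a_0|\Re a_1\le2$. Consequently
\begin{equation}\label{MSb}
\frac{|\lambda+\beta^2|}{\beta^2}\,\frac{(1+\beta^2)^2}{1-\beta^2}\le\frac{R^2}2 .
\end{equation}
For $\beta=\sigma$ this forces $\lambda=O(\sigma^2)$, hence $\lambda=0$. In that case $1/(a_1a_2)=O(\sigma^4)$, so $e_0=\pm a_1e_{\pm1}(1+O(\sigma^4))$, and \eqref{MSb} is an equality up to $O(\sigma^4)$. Thus $R^2/2=1+3\sigma^2+O(\sigma^4)$. For $\beta\ge2\sigma$ the left side of \eqref{MSb} is at least $1+12\sigma^2$, which is impossible for small $\sigma$. \qed

\subsection{Proof of Lemma \ref{kolm} (ii)}
The field $Q(z,z)$ contains only the harmonics $0,\pm2$ in $\xi$, so $\Pi Q(z,z)=0$. Let $\iota a$ denote the field with stream function $\sigma^{-1}a(\xi)$. We label a real $z\in E$ by $Z\in\CC$, where $\langle z\rangle=\iota a$ and $a=Ze^{i\xi}+\bar Ze^{-i\xi}$.

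Let $r=R+b\cos2\xi$, and choose the force for which the stream function $r\sin y$ is steady. This flow is $V+bW_2$, with $W_2=\nabla^\perp(\cos2\xi\sin y)$. Consider stream functions $\sigma^{-1}a+\varphi$ with $\langle\varphi\rangle=0$. The zero-average part of the steady vorticity equation is
$$
\partial_y^4(\varphi-r\sin y)+a_\xi\,\partial_y^3\varphi=\sigma\,(\cdots),
$$
where the bracket is polynomial in $\sigma$ and in the derivatives of $a$, $r\sin y$ and $\varphi$, with its average removed. Solve this for $\varphi$ through third order in $(Z,\bar Z,b)$. Only finitely many harmonics in $\xi$ occur, so the coefficients are analytic at $\sigma=0$. At $\sigma=0$,
$$
\varphi=r(1+a_\xi^2)^{-1/2}\sin(y+\arctan a_\xi).
$$
Let $u$ be the difference between the resulting velocity and $V+bW_2$. Since $\langle\psi_y\omega_x-\psi_x\omega_y\rangle=\partial_x^2\langle\psi_x\psi_y\rangle$, we have, through third order,
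\begin{equation}\label{res}
\cL u+2bQ(W_2,u)+Q(u,u)=\sigma^2\iota\cM,\qquad\cM=a_{\xi\xi}-\langle\varphi_\xi\varphi_y\rangle,
\end{equation}
and
\begin{equation}\label{M0}
\cM|_{\sigma=0}=\Big(1-\frac{r^2}{2(1+a_\xi^2)^2}\Big)a_{\xi\xi}.
\end{equation}

The symmetry $\psi(x,y)\mapsto-\psi(x,-y)$ shows that $\cM$ is odd in $a$ for every $\sigma$. Hence at $b=0$ the first two terms of $u$ are $z$ and $h(z)$. Applying $\Pi$ to \eqref{res}, we see that $2\Pi Q(h(z),z)$ is the part of $\sigma^2\Pi\iota\cM$ that is cubic in $a$. Likewise $2bQ(W_2,z)$ projects to the part that is bilinear in $(a,b)$.

The average of $(\lambda-\cL)^{-1}\iota e^{i\xi}$ is $\iota e^{i\xi}/d(\lambda)$. So the label of $\Pi\iota\cM$ is the coefficient of $e^{i\xi}$ in $\cM$, divided by $d'(0)=1+O(\sigma^2)$. By \eqref{M0}, the two relevant parts of $\cM$ at $\sigma=0$ are $R^2a_\xi^2a_{\xi\xi}$ and $-Rb\cos2\xi\,a_{\xi\xi}$. Their coefficients of $e^{i\xi}$ are $-R^2|Z|^2Z$ and $Rb\bar Z/2$. Counting harmonics, we conclude that the labels of $2\Pi Q(h(z),z)$ and $2\Pi Q(W_2,z)$ are respectively
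$$
-\ell|Z|^2Z,\quad\ell=\sigma^2(R^2+O(\sigma)),\qquad\text{and}\qquad\sigma^2\big(R/2+O(\sigma)\big)\bar Z .
$$
The symmetry $\psi(x,y)\mapsto-\psi(-x,y+\pi)$ fixes $V$ and acts by $Z\mapsto-\bar Z$. Hence $\ell$ is real, and it is positive for small $\sigma$.

It remains to choose $W$. Real multiples of translates of $W_2$ give all maps $Z\mapsto\mu\bar Z$, $\mu\in\CC$. For $W=(\cos y,0)$ and $W=(\cos2y,0)$, the map $2\Pi Q(W,\cdot)$ multiplies $Z$ by $\partial_R\lambda$ and $\partial_\gamma\lambda$, evaluated at $\gamma=0$. By \eqref{eig} these two numbers are linearly independent over $\RR$. So every real linear map of $E$ equals $2\Pi Q(W,\cdot)$ for some trigonometric polynomial $W$. We use the coordinates $z_1+iz_2=\ell^{1/2}Z$ and choose $W$ to produce $A$. \qed

\begin{thebibliography}{99}

\bibitem{CDMV} M. Colombo, M. Dolce, R. Montalto and P. Ventura, Long-wave instability of periodic shear flows for the 2D Navier-Stokes equations, arXiv:2509.18070.

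\bibitem{Con} P. Constantin, An Eulerian-Lagrangian approach to the Navier-Stokes equations, Comm. Math. Phys. 216 (2001).

\bibitem{CKV} P. Constantin, I. Kukavica and V. Vicol, Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{CLT} O. Costin, G. Luo and S. Tanveer, Integral formulation of 3-D Navier-Stokes and longer time existence of smooth solutions, Commun. Contemp. Math. 13 (2011). Numbering refers to arXiv:0808.3721.

\bibitem{CT} O. Costin and S. Tanveer, Borel summability of Navier-Stokes equation in $\RR^3$ and small time existence, arXiv:math/0612063.

\bibitem{DZ} H. Dong and Q. S. Zhang, Time analyticity for the heat equation and Navier-Stokes equations, arXiv:1907.01687.

\bibitem{FS} B. Fiedler and H. Stuke, Real eternal PDE solutions are not complex entire: a quadratic parabolic example, arXiv:2403.06490.

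\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, J. Funct. Anal. 87 (1989).

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kuk} I. Kukavica, On the time analyticity radius of the solutions of the two-dimensional Navier-Stokes equations, J. Dynam. Differential Equations 3 (1991).

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{LS} D. Li and Ya. G. Sinai, Blow ups of complex solutions of the 3D Navier-Stokes system and renormalization group method, J. Eur. Math. Soc. 10 (2008).

\bibitem{Mas} K. Masuda, Analytic solutions of some nonlinear diffusion equations, Math. Z. 187 (1984).

\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, J. Appl. Math. Mech. 25 (1961).

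\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript, September 2026.

\bibitem{Riesz} M. Riesz, Sur la repr\'esentation analytique des fonctions d\'efinies par des s\'eries de Dirichlet, Acta Math. 35 (1912).

\bibitem{Siv} G. I. Sivashinsky, Weak turbulence in periodic flows, Physica D 17 (1985).

\bibitem{Temam} R. Temam, \emph{Navier-Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, 1995.

\bibitem{Ten} H. Tennekes, Eulerian and Lagrangian time microscales in isotropic turbulence, J. Fluid Mech. 67 (1975).

\end{thebibliography}

\end{document}
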